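# Symmetric Synthesis for Infinite Families of Architectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether a temporal specification can be implemented by identical processes on *every* network of an infinite family. The processes observe all inputs, but have no names. Specifications combine linear-time temporal logic, monadic second-order (MSO) properties of single rounds, and fairness conditions for every process. We show that the problem is decidable for an MSO-definable family if and only if the family has bounded treewidth, and that in this case there is a computable cutoff. For rings, we compute the exact set of sizes that admit a symmetric implementation. It is determined by the numbers of prime factors in certain residue classes. The problem becomes undecidable, already on paths, if the specification may state that something eventually happens at every process.

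## 1 Introduction

The classical results on symmetry breaking concern infinitely many networks at once. Identical deterministic processes cannot elect a leader on a ring, whatever its size above one [2], and they cannot solve the Dining Philosophers problem [14]. For other problems, the answer depends on arithmetic: uniform self-stabilizing token rings exist for prime sizes [7]. There are general characterizations of the one-shot tasks that anonymous networks can solve [5, 19], but they do not provide an algorithm that checks a temporal specification on an infinite family.

Ehlers and Finkbeiner [10] proposed to obtain such results by synthesis. They consider rings in which every process reads all inputs from its own position. For a *given* size, their algorithm decides whether a specification in linear-time temporal logic (LTL) has a symmetric implementation. They identify scalable systems as a further goal, for which their algorithm can only find counterexamples.

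Deciding the question for all sizes requires different methods. The cutoffs of Jacobs and Bloem [13] reduce synthesis for token rings to distributed synthesis of a fixed size, which remains undecidable [13, 16]. Bérard et al. [4] find decidable cases of parameterized synthesis for processes without a topology. Aminof et al. [1] handle MSO-definable families of topologies, but for the verification of a given system.

We give what is, to our knowledge, the first decision procedure for symmetric synthesis on such families. We keep the observation model of [10] and replace the ring by an arbitrary graph. Our *snapshot specifications* are LTL formulas over MSO properties of the current round and fairness conditions of the form $\forall x\,\mathsf{GF}\,\alpha(x)$. They express leader election, coloring, fair arbitration, and starvation-free dining. The families include rings, trees, and outerplanar and series-parallel networks. The specification language has to be restricted, because very small extensions are undecidable.

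Symmetry is not MSO-definable, so the usual theory of bounded treewidth does not apply directly. Even a cycle has no tree decomposition of small width that respects its automorphisms (see [11]). Moreover, the set of ring sizes with a symmetric implementation need not be ultimately periodic.

The proof rests on two observations. First, although the inputs may reduce the symmetry of a large network many times, a winning environment needs to do so only a number of times that depends on the specification alone. This turns realizability into a property of bounded depth of the graph and its subgroups. Second, such properties are preserved when the graph is shrunk in a way that respects its symmetry. Parallel copies are removed by subtraction, whereas rings are shortened by exchanging and deleting prime factors of their length.

Section 4 proves the cutoff theorem. Section 5 determines the realizable ring sizes. Section 6 shows that bounded treewidth is necessary and that two small extensions of the specification language are undecidable. The longer proofs are in the appendix.

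## 2 Preliminaries

*Graphs* are finite directed multigraphs, possibly with loops, with edge labels from a fixed finite set. The *elements* of a graph are its vertices and edges, and its *size* is their number. Connectivity and treewidth refer to the underlying undirected graph. MSO formulas quantify over elements and sets of elements. The *MSO type* of rank $\ell$ of a graph, possibly with distinguished vertices and sets, is the set of its true sentences of quantifier depth at most $\ell$. The number of types is computably bounded.

**Fact 1 (Composition, see [8]).** If a graph is obtained from disjoint parts by identifying distinguished vertices, then its MSO type is determined by the pattern of identifications and the types of the parts of the same rank.

**Fact 2 (see [17]).** Let $G$ have treewidth at most $k$.

1. Every simple minor of $G$ with $n$ vertices has at most $kn$ edges.
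2. For every vertex set $O$, there is a set $S$ of at most $k+1$ vertices such that each component of $G-S$ contains at most half of $O$.
3. If at least two edges are marked, then the edges can be split into two sets that share at most $k+1$ vertices and each contain at least a third of the marked edges.

A vertex-transitive graph is *$(s,t)$-ring-like* if its vertices can be partitioned into cyclically arranged blocks of size $s$, such that all automorphisms permute the blocks by rotations and reflections, and adjacent vertices lie in blocks at distance at most $t$.

**Theorem 3 (DeVos and Mohar [9, Corollary 1.19]).** A connected finite vertex-transitive simple graph of treewidth less than $k$ is $(s,t)$-ring-like with $2st\le k$, or it has degree less than $k$ and diameter less than $31(k+1)^2$.

We also use the translation of LTL into deterministic Muller automata, and the fact that finite Muller games are effectively determined with finite-state strategies [6].

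## 3 The Parameterized Symmetric Synthesis Problem

An *architecture* is a nonempty graph $G$. Its vertices are the *processes*, and each has input signals $\mathsf{AP}^I$ and output signals $\mathsf{AP}^O$. In every round, the environment chooses a valuation $u$ of all inputs, and the system answers with a valuation $v$ of all outputs. Automorphisms of $G$ act on valuations and on sequences of valuations.

**Definition 4 (Symmetric implementation).** An *implementation* $\tau$ maps nonempty input sequences to output valuations. For a group $H$ acting on $G$ by automorphisms, $\tau$ is *$H$-symmetric* if $\tau(hw)=h\tau(w)$ for all $h\in H$ and all $w$. It is *symmetric* if it is $\mathrm{Aut}(G)$-symmetric.

Equivalently, the output of a process $x$ depends only on the isomorphism type of $(G,x,w)$. On the directed cycle $C_n$, this is the symmetry property of [10], except that we let outputs depend on the current input. Every synchronous network of identical deterministic processes whose wiring is preserved by $\mathrm{Aut}(G)$ behaves symmetrically. Negative answers therefore carry over to models with local communication.

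In MSO formulas about a round, a signal denotes the set of processes at which it is true.

**Definition 5 (Snapshot specification).** *Snapshot specifications* are given by
$$\varphi ::= \theta \mid \forall x\,\mathsf{GF}\,\alpha(x)\mid \neg\varphi\mid\varphi\vee\varphi\mid \mathsf X\varphi\mid\varphi\,\mathsf U\,\varphi ,$$
where $\theta$ is an MSO sentence and $\alpha(x)$ is an MSO formula about one round. The *fairness atom* $\forall x\,\mathsf{GF}\,\alpha(x)$ says that every element satisfies $\alpha$ in infinitely many rounds.

For example, the Dining Philosophers problem is
$$\mathsf G\,(\text{only hungry processes eat, and no two neighbors eat})\ \wedge\ \forall x\,\mathsf{GF}\,(\mathit{hungry}(x)\to \mathit{eat}(x)).$$
Fairness atoms may also occur in assumptions, for instance to say that the two ends of every edge receive different inputs infinitely often.

We call $\varphi$ *symmetrically realizable* on $G$ if all traces of some symmetric implementation satisfy $\varphi$. The *parameterized symmetric synthesis problem* for a family of architectures asks whether a given $\varphi$ is symmetrically realizable on every member.

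## 4 Symmetric Synthesis for Bounded Treewidth

**Theorem 6 (Cutoff theorem).** Let $\psi$ be an MSO sentence whose models have treewidth at most $k$, and let $\varphi$ be a snapshot specification. From $k$, $\psi$, and $\varphi$, one can compute a number $N$ with the following property. If $\varphi$ is symmetrically realizable on all models of $\psi$ of size at most $N$, then it is symmetrically realizable on all models of $\psi$.

We first find a relation of finite index that preserves unrealizability. We then show that every architecture of bounded treewidth is related to a small one.

### 4.1 Bounding the Loss of Symmetry

The truth of a fairness atom does not depend on the time at which it is evaluated. For each assignment of truth values to these atoms, $\varphi$ is therefore an LTL formula over MSO sentences. Take the product of deterministic Muller automata for all these formulas, with state set $Q$ and initial state $q_0$.

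The *goals* are the formulas $\alpha(x)$ of the fairness atoms and, for each $q\in Q$, the condition "the current state is $q$". A trace *meets* a goal if every element satisfies it infinitely often. Whether a trace satisfies $\varphi$ depends only on the set of goals that it meets.

The *symmetry game* on $G$ has positions $(q,K)$, where $K$ is a group acting on $G$. The environment chooses a subgroup $K'\le K$ and a $K'$-invariant input. The system chooses a $K'$-invariant output. The play continues from the successor state and $K'$. The system wins if the set of goals met is one for which $\varphi$ holds. This condition ignores finite prefixes.

Let $W(G,K)$ be the set of states $q$ such that the environment wins from $(q,K)$. If $K'\le K$, then $W(G,K')\subseteq W(G,K)$. The next lemma adapts the input normalization of [10] to arbitrary groups.

**Lemma 7.** There is an $H$-symmetric implementation of $\varphi$ on $G$ if and only if $q_0\notin W(G,H)$. In that case, a finite-state one can be computed.

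*Proof.* An $H$-symmetric implementation is a legal strategy, because the current group fixes the whole input history and hence fixes the output.

Conversely, fix a finite-state winning strategy of the system. For every $K\le H$, choose representatives of the $K$-orbits of inputs. Call a history *normal* if each of its inputs is a representative for the stabilizer of the preceding inputs. Each $H$-orbit of finite or infinite histories contains exactly one normal history.

On a normal history $w$, let the environment always choose the stabilizer of the inputs so far, and let $\sigma(w)$ be the answer of the strategy. Put $\tau(hw)=h\sigma(w)$. This is well defined, because the stabilizer of $w$ fixes $\sigma(w)$. Every trace of $\tau$ is the image of a winning play under an automorphism, so it satisfies $\varphi$. To compute $\tau$, it suffices to store the memory of the strategy, the current stabilizer, and an element that normalizes the history. ∎

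*Static formulas* are built from MSO formulas by Boolean connectives and by quantifiers over sets that are invariant under a given group. Thus an invariant quantifier never occurs in the scope of an ordinary one. The *rank* of a static formula is its total quantifier depth.

For $Y\subseteq Q$, the *frozen game* for $(G,K,Y)$ is the symmetry game in which the group always remains $K$, and in which the environment also wins on visiting $Y$.

**Lemma 8.** For all $q$ and $Y$, one can compute a static sentence that holds in $(G,K)$ if and only if the environment wins the frozen game from $q$.

*Proof.* We use the usual recursion for Muller games [20] (see also [12]), and consider slightly more general games. A *stopping rule* specifies in which rounds the play ends at once, and who then wins. It is given by MSO conditions that may refer to the state and to invariant set parameters. Infinite plays are judged by which goals from a list $J$ they meet. We use induction on $|J|$.

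If $J$ is empty, this is a reachability game on $Q$. It is solved by $|Q|$ iterations of a predecessor operator, which quantifies over an invariant input and an invariant output.

Otherwise, let $A$ be the player who wins when all goals in $J$ are met. For $Z\subseteq Q$, a goal $\alpha\in J$, and a nonempty invariant set $X$, define an auxiliary game. The old stopping rule takes precedence. If it does not apply, $A$ loses when the next state is outside $Z$. Failing that, $A$ wins when $\alpha(x)$ holds for some $x\in X$. Infinite plays are judged with $\alpha$ counted as not met, which agrees with their actual outcome.

We claim that $A$ wins from $q$ if and only if $q$ lies in a set $Z$ such that $A$ wins all auxiliary games for $Z$ from all states of $Z$. For necessity, take the winning region of $A$ as $Z$. For sufficiency, let $A$ cycle through all pairs of a goal $\alpha$ and an orbit $X$, moving on whenever $\alpha$ holds in $X$. The valuations are invariant, so $\alpha$ then holds throughout $X$. If the cycle continues forever, all goals are met. Otherwise, the old rule stops the play in favor of $A$, or a suffix is an infinite auxiliary play won by $A$.

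By induction, this condition is static. ∎

From now on, fix $\ell\ge1$ at least as large as the ranks of these sentences and of $\psi$. Computable bounds may depend on $\ell$.

**Definition 9 (Pieces).** A *piece* $P$ of *arity* $j$ consists of a graph, a list of vertices $a(1),\dots,a(j)$ called *ports*, and a finite group. Ports may coincide. The group acts on the graph by automorphisms and on $\{1,\dots,j\}$ such that $h\,a(i)=a(hi)$. The induced permutations of $\{1,\dots,j\}$ form the *port group* $L(P)$. We write $P|K$ for the restriction of $P$ to a subgroup $K$.

The *static type* of $P$ consists of $L(P)$ and the true static sentences of rank at most $\ell$, with the ports as constants. For pieces of equal arity, define:

- $P\sqsubseteq_0P'$ always holds.
- $P\preceq_rP'$ if $P\sqsubseteq_rP'$ and the static types are equal.
- $P\sqsubseteq_{r+1}P'$ if for every subgroup $K$ there is a subgroup $K'$ with $P|K\preceq_rP'|K'$.

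Actions need not be faithful. Replacing a group by its image changes none of these notions, so we identify such pieces, and we identify isomorphic pieces.

The relations are transitive and become finer as $r$ grows, and $P|K\sqsubseteq_rP$ always holds. By induction on $r$, the equivalences induced by $\sqsubseteq_r$ and $\preceq_r$ have a computably bounded number of classes for each arity.

We say that $R$ *extends* $P$ if $P=R|K$ for a subgroup $K$ with the same orbits and the same port group. In this case, $P\preceq_rR$ for all $r$.

**Lemma 10 (Transfer lemma).** If $(G,H)\sqsubseteq_r(G',H')$ and $|W(G,H)|\le r$, then $W(G,H)\subseteq W(G',H')$.

*Proof.* We use induction on $r$. The case $r=0$ is trivial. For $r>0$, choose a minimal subgroup $K\le H$ with $W(G,K)=W(G,H)$. Choose $K'\le H'$ with $(G,K)\preceq_{r-1}(G',K')$.

For every proper subgroup $K_1<K$, we have $|W(G,K_1)|\le r-1$ and $(G,K_1)\sqsubseteq_{r-1}(G',K')$. By induction,
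$$Y:=\bigcup_{K_1<K}W(G,K_1)\ \subseteq\ W(G',K').$$

Let $q\in W(G,K)$, and follow a winning strategy of the environment from $(q,K)$. If it chooses a proper subgroup $K_1$ in a state $q'$, then the same move wins from $(q',K_1)$, so $q'\in Y$. Hence the environment wins the frozen game for $(G,K,Y)$ from $q$. By Lemma 8, it also wins the frozen game for $(G',K',Y)$. Since $Y\subseteq W(G',K')$, we obtain $q\in W(G',K')\subseteq W(G',H')$. ∎

### 4.2 Replacing Parts Symmetrically

A *frame* $\Phi$ has finitely many *junctions* and *slots*. Each slot has numbered *pins*, the frame has numbered *outer pins*, and every pin is attached to a junction. A *symmetry* of the frame permutes the junctions, slots, slot pins, and outer pins, and respects ownership and attachment. We write $\sigma_e(h)$ for the permutation of pin numbers with which a symmetry $h$ takes the slot $e$ to $he$. Every frame comes with a group of symmetries.

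Assign to each slot $e$ a piece $P_e$ of matching arity, using the same piece throughout each orbit of slots. The *composite* $\Phi[P_e]$ is the following piece.

- Its graph consists of the junctions and a copy of $P_e$ for each slot, with each port identified with the junction of its pin.
- Its ports are given by the outer pins.
- Its group consists of all tuples $(h,(g_e)_e)$, where $h$ is in the frame group and $g_e$ is an element of the group of $P_e$ that induces $\sigma_e(h)$. This tuple moves the copy at $e$ to the copy at $he$ by $g_e$.

The composite is *tight* if $\{\sigma_e(h):he=e'\}=L(P_e)$ for all slots $e,e'$ in the same orbit.

Tight composites arise by *folding*. Suppose that a graph is glued from arbitrary parts along a frame, and that a group $K$ acts on it by frame symmetries and corresponding isomorphisms of the parts. In each orbit of slots, choose a slot $e_0$ and elements $t_e\in K$ with $t_ee_0=e$. Use $t_e$ to identify the part at $e$ with the part at $e_0$, and renumber the pins of $e$ accordingly. Equip the part at $e_0$ with its stabilizer, and the renumbered frame with the image of $K$.

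Now $h\in K$ moves the part at $e$ by $t_{he}^{-1}ht_e$. For each target slot in the orbit, this takes every value in the stabilizer. The result is therefore a tight composite that extends the given graph with its group $K$.

**Lemma 11 (Replacement lemma).**

1. If $P_e\sqsubseteq_rP'_e$ for all $e$, then $\Phi[P_e]\sqsubseteq_r\Phi[P'_e]$.
2. If $\Phi[P_e]$ is tight and $P_e\preceq_rP'_e$ for all $e$, then $\Phi[P'_e]$ is tight and $\Phi[P_e]\preceq_r\Phi[P'_e]$.

*Proof.* We first prove (2) for $r=0$. Tightness depends only on the frame and the port groups. In a tight composite, an invariant set is given by an invariant set of junctions and one invariant set of $P_e$ for each orbit of slots, such that these agree at the ports.

In the Ehrenfeucht–Fraïssé game, answer an invariant set by keeping its junctions and answering in each piece separately. Since ports are constants, the answers again agree at the ports. After $i$ such moves, corresponding pieces have equal MSO types of rank $\ell-i$. By Fact 1, so do the composites. Thus the static types are equal.

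It remains to prove (1), which we do by induction on $r$. Let $r>0$, and let $K$ be a subgroup of the group of $\Phi[P_e]$. Folding gives a tight composite $R$ that extends $\Phi[P_e]|K$ and has pieces $P_{e_0}|K_{e_0}$. Choose subgroups with $P_{e_0}|K_{e_0}\preceq_{r-1}P'_{e_0}|K'_{e_0}$, and substitute these pieces to obtain $R'$. By induction and the first part, $R\preceq_{r-1}R'$.

Folding renumbered the pins of each slot $e$ by a permutation in $L(P_{e})$, and $L(P_e)\subseteq L(P'_e)$ because $r>0$. Choose an element $g'_e$ of the group of $P'_e$ that induces this permutation. Applying $g'_e$ in each slot undoes the renumbering. This gives a port-preserving isomorphism from the graph of $R'$ to that of $\Phi[P'_e]$. It turns $(h,(g_e)_e)$ into $(h,(g'_{he}\,g_e\,g_e'^{-1})_e)$, which lies in the group of $\Phi[P'_e]$. Hence $R'=\Phi[P'_e]|K'$ for some $K'$. ∎

### 4.3 Shrinking Repetitions

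Two kinds of frames of unbounded size are needed.

**Parallel powers.** For $P$ of arity $j$, the *parallel power* $P^{\parallel m}$ consists of $m$ copies of $P$ glued along corresponding ports. The frame has $j$ junctions, which also carry the outer pins, and its group is $\mathrm{Sym}(m)\times L(P)$.

Suppose that a group $K$ permutes parts that are all glued along the same $j$ ports. A *bundle* is an orbit of parts under the kernel of the action on port numbers. Each $K$-orbit of parts consists of at most $j!$ bundles.

Fold a bundle under its stabilizer, with the $t_e$ taken from this kernel, and then allow all permutations of its slots. This adds no new way of moving one part to another. Hence *every bundle is extended by a parallel power of one of its parts*.

**Lemma 12.** For all $j$ and $r$, one can compute $t>p>0$ such that $P^{\parallel m}\preceq_rP^{\parallel(m-p)}$ for all $P$ of arity $j$ and all $m\ge t$.

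The proof is in Appendix A.1.

**Rings.** The *ring* $R(P_1,P_2,\beta,\pi;m)$ has slots $1,\dots,2m$ in cyclic order. Odd slots hold $P_1$ and even slots hold $P_2$. Between consecutive slots lies a nonempty list of junctions, called a *boundary*. Further junctions, the *hubs*, carry the outer pins.

Each slot has left, right, and hub pins. The left and right pins are attached in order to the adjacent boundaries, except that the right pins of slot $2m$ are attached through the permutation $\pi$. The hub pins of slots $2i+1$ and $2i+2$ are attached to the hubs through the permutation $\beta^i$.

The frame group consists of all symmetries $h$ that rotate or reflect the cycle of slots and boundaries, preserve the parity of slots, and satisfy $\sigma_e(h)\in L(P_e)$ for all $e$. The ring is *regular* if it is tight and this group contains a rotation by two slots. We write $R_m$ when the other data are fixed.

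Suppose that $2m$ arbitrary parts are glued along boundaries and hubs in this manner. Suppose that $K$ acts on them by parity-preserving rotations and reflections, and contains a rotation $h$ by two parts. Fold with the $t_e$ chosen as powers of $h$. This gives a ring frame, in which $\beta$ is the action of $h$ on the hubs and $\pi$ is the action of $h^m$ on a boundary.

Enlarging the frame group to the one just defined adds no new way of moving one part to another, and the motion of one part determines the permutation of the hubs. Hence *such a graph with its group $K$ is extended by a regular ring*. The pieces of this ring are the first two parts with their stabilizers.

**Lemma 13 (Ring lemma).** For all $j$ and $r$, one can compute numbers $p$ and $c$ such that some equivalence $\equiv$ on the positive integers with at most $c$ classes has the following properties.

1. It is compatible with multiplication.
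2. Primes that are at least $p$ and congruent modulo $p$ are equivalent.
3. If $R_m$ is a regular ring whose pieces have arity at most $j$, and $m\equiv m'$, then $R_{m'}$ is regular and $R_m\preceq_rR_{m'}$.

The proof is in Appendix A.2. It follows that every $m$ is equivalent to a number below a computable bound. By Dirichlet's theorem, we can find a prime above $p$ in each invertible residue class modulo $p$, and replace the large prime factors of $m$ by these. If more than $c$ factors remain, then two initial subproducts are equivalent, and the factors between them can be deleted.

### 4.4 Computing the Cutoff

Let $\mathcal C_j$ be the least class of pieces of arity at most $j$ that contains those of size at most $j$ and is closed under the following operations, whenever the result has arity at most $j$:

- forming tight composites with at most $j$ slots and at most $j$ junctions;
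- forming parallel powers and regular rings;
- passing from a piece to one that it extends.

**Lemma 14 (Decomposition lemma).** From $k$, one can compute $j$ such that $\mathcal C_j$ contains $(G,H)$ for every graph $G$ of treewidth at most $k$ and every $H\le\mathrm{Aut}(G)$.

The proof is in Appendices A.3 and A.4.

*Proof of Theorem 6.* Take $j$ from Lemma 14, and let $r=|Q|$. Call $P$ *$s$-reducible* if $P\preceq_rP'$ for some $P'$ of size at most $s$. Put $s_0=j$.

Given $s_i$, we can compute $s_{i+1}\ge s_i$ such that each operation above turns $s_i$-reducible pieces into an $s_{i+1}$-reducible piece. Indeed, Lemma 11 lets us replace the arguments by pieces of size at most $s_i$. Lemmas 12 and 13 then bound the number of repetitions.

Let $n$ bound the number of $\preceq_r$-classes of pieces of arity at most $j$. For some $i\le n$, the pieces of size at most $s_i$ represent the same classes as those of size at most $s_{i+1}$. The $s_i$-reducible pieces are then closed under all the operations, so they include $\mathcal C_j$. Put $N=s_n$.

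Suppose that $G\models\psi$ and that $\varphi$ is not symmetrically realizable on $G$. Then $q_0\in W(G,\mathrm{Aut}(G))$ by Lemma 7. There is a piece $(G',H')$ of size at most $N$ with $(G,\mathrm{Aut}(G))\preceq_r(G',H')$. The static types agree, so $G'\models\psi$. By Lemma 10,
$$q_0\in W(G',H')\subseteq W(G',\mathrm{Aut}(G')).$$
Thus $\varphi$ is not symmetrically realizable on $G'$. ∎

A positive answer yields one program for the whole family. Each process computes a canonical copy of the network and runs the finite-state implementation that Lemma 7 provides for this copy. By symmetry, its output does not depend on which isomorphism to the copy it uses.

## 5 Rotation-Symmetric Synthesis – All Sizes

For rings, we can determine exactly where symmetry breaking is needed.

**Theorem 15.** From a snapshot specification $\varphi$, one can compute $M$ and $t$ with the following property. Whether $\varphi$ is symmetrically realizable on $C_n$ depends only on the number of prime factors of $n$ in each residue class modulo $M$. Factors are counted with multiplicity, exactly below $t$ and modulo $t$ from $t$ on.

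The set of counts for which $\varphi$ is symmetrically realizable is computable. In particular, it is decidable whether this is the case for no $n$, for infinitely many $n$, or for all but finitely many $n$.

*Proof.* Let $P_1$ be a directed edge, and let $P_2$ be a single vertex that serves as both left and right port. Give both the trivial group. Then $(C_n,\mathrm{Aut}(C_n))$ is the regular ring $R(P_1,P_2,\mathrm{id},\mathrm{id};n)$ without hubs.

By Lemmas 7, 10, and 13, applied in both directions, realizability depends only on the $\equiv$-class of $n$. These classes form a commutative monoid with at most $c$ elements. We can therefore take $t=c!$ and $M=p!$. With this modulus, each prime below $p$ is the only prime in its residue class.

By Dirichlet's theorem, a residue class contains infinitely many primes if it is invertible. Otherwise it contains at most one, which divides $M$. So we can determine which counts occur, and which occur for infinitely many $n$. For each count that occurs, we find one such $n$ and apply Lemma 7. ∎

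The dependence on the factorization is real. The specification
$$\mathsf G\,(\text{the inputs are not all equal}\to\text{exactly one process is a leader})$$
is symmetrically realizable on $C_n$ exactly when $n$ is prime or $1$.

Residue classes matter as well. Assume that in each round $i=1,\dots,t$, the input marks a nonempty set of processes whose gaps are all congruent to $(-1)^i$ modulo $4$. Require that in one of these rounds, the system selects some but not all marked processes. The environment wins exactly if it can make the marked set a single orbit in each of these rounds. This requires a chain
$$d_1\mid d_2\mid\dots\mid d_t\mid n\qquad\text{with}\qquad d_i\equiv(-1)^i \pmod 4 .$$
Hence this specification is symmetrically realizable exactly when $n$ has fewer than $t$ prime factors congruent to $3$ modulo $4$, counted with multiplicity.

## 6 Beyond the Restrictions – Undecidability

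**Theorem 16.** The parameterized symmetric synthesis problem for an MSO-definable family is decidable if and only if the family has bounded treewidth.

*Proof.* For bounded treewidth, apply Lemma 7 to the finitely many members within the cutoff of Theorem 6.

Conversely, an MSO sentence without signals is symmetrically realizable on $G$ exactly when it is true in $G$. A decision procedure thus decides the MSO theory of the family, with quantification over edge sets. By Seese's theorem [18], every class of graphs for which this theory is decidable has bounded treewidth. ∎

The same reduction, applied to labeled paths, shows that no elementary algorithm exists. We next show that the fairness atoms cannot be supplemented by two equally simple per-process conditions.

**Theorem 17.** The problem is undecidable for the family of $\{0,1\}$-labeled directed paths if specifications may also use atoms $\forall x\,\mathsf F\,\alpha(x)$. The same holds for atoms $\forall x\,\mathsf G(\alpha(x)\to\mathsf X\alpha'(x))$.

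*Proof.* We reduce from Post's correspondence problem with nonempty words. Directed paths have no nontrivial automorphisms, so every implementation is symmetric.

Each input describes four nonempty initial segments $X_1,Y_1,X_2,Y_2$ of the path. It is *legal* if, for some pair $(w_1,w_2)$ of the instance, each $Y_i$ extends $X_i$ along edges that spell $w_i$. In the first round, each $X_i$ must also consist of the first vertex only.

From the second round on, the system may *challenge* by naming an index $i$ and a vertex $z$. It must raise a flag in exactly the rounds after its first challenge. For $i=1,2$, let $\alpha_i(x)$ be true for all edges. For vertices, let it mean $x\in Y_i$ before the first challenge, $x\ne z$ in the round of that challenge, and false afterwards. Because of the flag, this is a formula about one round. After a challenge, the atom $A_i=\forall x\,\mathsf F\,\alpha_i(x)$ holds exactly if $z$ lies in an earlier $Y_i$.

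The first round in which one of the following events occurs decides the winner. Earlier items take precedence.

1. The input is illegal. The system wins.
2. The system challenges. It wins if and only if $A_i$ and "$z\in X_i$" have different truth values.
3. Both $Y_i$ are the whole path. The system loses.

If there is no such round, the system wins. To survive challenges, the environment must always choose the previous $Y_i$ as $X_i$. It therefore wins exactly on the paths that spell a solution of the instance.

With atoms of the second kind, the specification can state this requirement on $X_i$ directly, and no challenges are needed. ∎

## 7 Conclusions

For snapshot specifications, an algorithm can decide whether symmetry breaking is needed anywhere in an MSO-definable family of bounded treewidth. On rings, it can also list the sizes at which it is needed. As a special case, one can decide whether every graph in such a family has an automorphism-invariant solution to an MSO-definable problem.

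Two questions remain open. The first is whether one can decide that *some* member of a family of bounded treewidth admits a symmetric implementation. We settle this only for rings, since our shrinking steps may create new automorphisms. The second is whether the cutoff theorem extends to bounded clique-width when formulas do not quantify over edge sets. The transfer lemma holds for all graphs, so only the shrinking argument would have to be replaced.

## References

1. B. Aminof, T. Kotek, S. Rubin, F. Spegni, and H. Veith. Parameterized model checking of rendezvous systems. *Distributed Computing* 31, 2018.
2. D. Angluin. Local and global properties in networks of processors. *STOC*, 1980.
3. L. Babai and M. Szegedy. Local expansion of symmetrical graphs. *Combinatorics, Probability and Computing* 1, 1992.
4. B. Bérard, B. Bollig, M. Lehaut, and N. Sznajder. Parameterized synthesis for fragments of first-order logic over data words. *FoSSaCS*, 2020.
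5. P. Boldi and S. Vigna. An effective characterization of computability in anonymous networks. *DISC*, 2001.
6. J. R. Büchi and L. H. Landweber. Solving sequential conditions by finite-state strategies. *Transactions of the AMS* 138, 1969.
7. J. E. Burns and J. Pachl. Uniform self-stabilizing rings. *ACM TOPLAS* 11, 1989.
8. B. Courcelle and J. Engelfriet. *Graph Structure and Monadic Second-Order Logic*. Cambridge University Press, 2012.
9. M. DeVos and B. Mohar. Small separations in vertex transitive graphs. arXiv:1110.4885, 2011.
10. R. Ehlers and B. Finkbeiner. Symmetric synthesis. *FSTTCS*, 2017. arXiv:1710.05633.
11. M. Grohe and D. Marx. Structure theorem and isomorphism test for graphs with excluded topological subgraphs. *SIAM Journal on Computing* 44, 2015.
12. D. Hausmann, M. Lehaut, and N. Piterman. Symbolic solution of Emerson-Lei games for reactive synthesis. *FoSSaCS*, 2024.
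13. S. Jacobs and R. Bloem. Parameterized synthesis. *Logical Methods in Computer Science* 10, 2014.
14. D. Lehmann and M. O. Rabin. On the advantages of free choice: a symmetric and fully distributed solution to the dining philosophers problem. *POPL*, 1981.
15. D. Lokshtanov, M. Pilipczuk, M. Pilipczuk, and S. Saurabh. Fixed-parameter tractable canonization and isomorphism test for graphs of bounded treewidth. *SIAM Journal on Computing* 46, 2017.
16. A. Pnueli and R. Rosner. Distributed reactive systems are hard to synthesize. *FOCS*, 1990.
17. N. Robertson and P. D. Seymour. Graph minors II and X. *Journal of Algorithms* 7, 1986, and *Journal of Combinatorial Theory B* 52, 1991.
18. D. Seese. The structure of the models of decidable monadic theories of graphs. *Annals of Pure and Applied Logic* 53, 1991.
19. M. Yamashita and T. Kameda. Computing on anonymous networks, Part I. *IEEE Transactions on Parallel and Distributed Systems* 7, 1996.
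20. W. Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. *Theoretical Computer Science* 200, 1998.

## A Appendix – Proof Details

### A.1 Proof of Lemma 12

An invariant set of $P^{\parallel m}$ consists of $m$ copies of one invariant set of $P$. By Fact 1, the MSO type of $P^{\parallel m}$ with up to $\ell$ such sets is an $m$-th power in a finite semigroup of computably bounded size. This proves the case $r=0$.

Let $r>0$, and let $p_0,t_0$ be the numbers for $r-1$. Let $n$ bound the number of $\preceq_{r-1}$-classes of arity $j$, and put
$$p=\bigl(j!\,(p_0+t_0\,n!)\bigr)!.$$
For $m\ge t_0+p$, the static types of $P^{\parallel m}$ and $P^{\parallel(m-p)}$ agree.

Let $K$ be a subgroup of the group of $P^{\parallel m}$. We describe two ways to remove copies from $P^{\parallel m}|K$. Each leads to a piece above it in $\preceq_{r-1}$.

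*Large bundles.* Suppose that a $K$-orbit of copies consists of $b$ bundles of size $s\ge t_0$. Fold with the bundles as parts, and replace each of these $b$ bundles by the parallel power that extends it. By induction and Lemma 11, we can decrease $s$ by $p_0$, which removes $bp_0$ copies. This can be done at least $s/(t_0+p_0)$ times in this orbit.

*Many small orbits.* Every other orbit has fewer than $j!\,t_0$ copies. Fold with the $K$-orbits as parts. Suppose that $z$ of the small orbits have the same number $s$ of copies and the same $\preceq_{r-1}$-class. By Lemma 11, we can replace each of them by a fixed one, $R$.

Let $R^{(z)}$ consist of $z$ copies of $R$ glued along their ports, with a frame group $L(R)$ that fixes every slot. Then $R^{(z+1)}$ is a tight composite of $R^{(z)}$ and $R$. So the class of $R^{(z)}$ determines that of $R^{(z+1)}$. If $z\ge n+n!$, we can therefore decrease $z$ by $n!$, which removes $s\cdot n!$ copies.

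At least half of the copies lie in orbits of one of the two kinds. If $m$ exceeds a computable threshold $t$, one kind of removal can thus be performed $p$ times with the same value of $b$, or with the same value of $s$ and the same class. Both $bp_0$ and $s\cdot n!$ divide $p$, so we can remove exactly $p$ copies.

The result consists of $m-p$ copies of the graph of $P$, each attached through a permutation in $L(P)$. Its group moves the copies by elements of the group of $P$. Undoing the attaching permutations, as in the proof of Lemma 11, presents it as $P^{\parallel(m-p)}|K'$. ∎

### A.2 Proof of Lemma 13 (The Ring Lemma)

Write $m\sim m'$ if $m=m'$, or if $m,m'\ge p$ and $p$ divides $m-m'$. This relation is compatible with multiplication. The proof uses finite monoids whose sizes are computably bounded in terms of $j$, $r$, and $\ell$. We choose $p$ as a factorial so large that, in all of them, $y^m=y^{m'}$ whenever $m,m'\ge p/4$ and $p/4$ divides $m-m'$.

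**Claim 1.** *If $R_m$ is regular and $m\sim m'$, then $R_{m'}$ is regular and has the same static type.*

A ring is regular exactly if its frame group contains the following symmetries: a rotation by two slots, and, for $e=1,2$ and each $\sigma\in L(P_e)$, a symmetry that fixes the slot $e$ and induces $\sigma$ there.

Each such symmetry is given by a permutation of the hubs and a bijection at each boundary, subject to one condition at each slot. A nondeterministic automaton can guess and check it in one walk around the cycle, reading a letter for every two slots. It stores the hub permutation, the first and the current boundary bijection, and the powers of $\beta$ at the current slot and at its image. Powers that refer to the end of the cycle are guessed and checked at the end. The number of states is bounded in terms of $j$, so the answers for $m$ and $m'$ agree.

The port group of a regular ring consists of the permutations $\beta^i\sigma$, where $0\le i<m$ and $\sigma$ is the action of an element of $L(P_1)$ on the hub pins. It is therefore the same for $m$ and $m'$.

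An invariant set is given by invariant sets of $P_1$ and $P_2$, copied into all slots, that agree wherever pins share a junction. These conditions are also the same for $m$ and $m'$, so the invariant sets of the two rings correspond bijectively.

Fix up to $\ell$ such sets, and cut the ring open after slot $2m$. The result is obtained by iterating one operation, which renames the hubs by $\beta$ and prepends two slots. By Fact 1, this operation acts on the finite set of MSO types. Hence the types for $m$ and $m'$ agree, also after closing the ring. This proves Claim 1.

For $x\in\{0,1\}$, let the *chain* $S_d$ be the composite of the slots $x+1,\dots,x+2d-1$. Its ports are its two end boundaries and the hubs. Its frame group consists of all symmetries that fix or reverse the sequence of slots and boundaries. Up to the numbering of its ports, it does not depend on $\pi$ or on $m\ge d$.

**Claim 2.** *If $d\sim d'$, then $S_d\sqsubseteq_rS_{d'}$.*

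The chain $S_{d+2}$ is a composite with five slots: $S_d$ in the middle, with its hubs renamed by $\beta$, and two slots at each end. The frame depends only on $\beta^d$. By Lemma 11(1), the pair of $\beta^d$ and the $\sqsubseteq_r$-class of $S_d$ determines the corresponding pair for $d+2$. There are boundedly many such pairs, which proves Claim 2.

**The equivalence.** Let $\equiv_0$ be $\sim$. Let $m\equiv_{i+1}m'$ if $m\sim m'$ and every factorization $m=df$ is matched by a factorization $m'=d'f'$ with $d\sim d'$ and $f\equiv_if'$, and conversely.

By induction, these equivalences have computably bounded index. They are compatible with multiplication, because every factorization of $m_1m_2$ is the product of a factorization of $m_1$ and one of $m_2$. Primes related by $\sim$ are equivalent, because they have only the trivial factorizations. We take $\equiv_r$ as $\equiv$.

It remains to show, by induction on $i\le r$, that $m\equiv_im'$ implies $R_m\preceq_iR_{m'}$ for every regular ring with pieces of arity at most $j$. Claim 1 gives the case $i=0$ and the equality of static types. Let $i>0$, and let $K$ be a subgroup of the group of $R_m$.

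**Refolding.** The rotations induced by $K$ are generated by a rotation through $2d$ slots, where $m=df$. Let $h\in K$ induce it.

If $K$ contains a reflection, this reflection fixes a slot, since it preserves parity. After conjugating $K$ by a rotation in the group of $R_m$, we may assume that the slot is $x\in\{0,1\}$, where slot $0$ means slot $2m$. Conjugation only renumbers the ports of $R_m|K$. Since $L(R_m)=L(R_{m'})$, it can be undone by a conjugation in $R_{m'}$ at the end. If $K$ contains no reflection, put $x=1$.

The slots $x,x+2d,x+4d,\dots$ and the chains between them form a cycle of $2f$ parts that $K$ permutes. Folding along the powers of $h$ shows that $R_m|K$ is extended by a regular ring
$$T=R(P_x|K_1,\ S_d|K_2,\ \beta',\pi';\ f).$$
Here $P_0$ means $P_2$, and the ports of the two pieces are suitably renumbered. We keep these renumberings fixed. Both pieces again have arity at most $j$.

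Choose $m'=d'f'$ with $d\sim d'$ and $f\equiv_{i-1}f'$. By Claim 2, there is a subgroup $K'_2$ with $S_d|K_2\preceq_{i-1}S_{d'}|K'_2$. The induction hypothesis and Lemma 11(2) give
$$T\ \preceq_{i-1}\ T':=R(P_x|K_1,\ S_{d'}|K'_2,\ \beta',\pi';\ f').$$

**Embedding $T'$ into $R_{m'}$.** Expand the chains of $T$ into their single slots. This gives a cyclic frame with $2df$ slots that alternately hold $P_1$ and $P_2$. A *matching* is an isomorphism from this frame to the frame of $R_{df}$ that fixes the hubs, keeps the direction, sends the first slot to slot $x$, and induces in each slot a permutation from $L(P_1)$ or $L(P_2)$, respectively. A matching exists, because the parts were identified by powers of $h$, which lie in the group of $R_m$.

As in Claim 1, a nondeterministic automaton can check whether a matching exists. It reads $(a^db)^f$, where $a$ stands for two slots and $b$ marks the end of a chain. It guesses a bijection at each boundary and stores the current hub attachments in both frames. It depends only on $x$, the port groups, the permutations $\beta,\pi,\beta',\pi'$, and the renumberings. Its number of states is bounded in terms of $j$.

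Since $d\sim d'$ and $f\sim f'$, the automaton also accepts $(a^{d'}b)^{f'}$. So there is a matching from the expanded frame of $T'$ to that of $R_{m'}$.

Lift the permutation in each slot to an element of the group of $P_1$ or $P_2$. This gives a port-preserving isomorphism from the graph of $T'$ to that of $R_{m'}$. Every element of the group of $T'$ rotates or reflects the expanded cycle, preserves parity, and moves the copies by elements of the groups of $P_1$ and $P_2$. The isomorphism preserves these properties, and the group of $R_{m'}$ contains all elements that have them. Hence $T'=R_{m'}|K'$ for some $K'$, and $R_m|K\preceq_{i-1}R_{m'}|K'$. ∎

### A.3 Graphs Without Small Orbits

The next lemma reduces the case of an arbitrary group action to Theorem 3. It averages a separator over the group, in the spirit of Babai and Szegedy [3].

**Lemma 18.** From $k\ge1$, one can compute $\gamma$ with the following property. Let $H$ act on a connected graph $G$ of treewidth at most $k$, and let every vertex orbit have more than $\gamma$ vertices. Then $H$ acts on a circle by rotations and reflections, including a nontrivial rotation. Moreover, one can equivariantly assign a point to each edge and a closed arc to each vertex such that:

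- each arc is shorter than half the circle, and may be a single point;
- the point of an edge lies in the arcs of both its ends;
- every point is interior to at most $\gamma$ arcs.

*Proof.* In this proof, "bounded" means bounded by a computable function of $k$ that does not depend on $\gamma$. Put $\kappa=k+1$. Let $O$ be a smallest vertex orbit, of size $n>\gamma\ge8\kappa$. Choose $S$ for $O$ as in Fact 2(2). For a uniformly random $h\in H$, define
$$\rho(x,y)=\Pr[\,hx\text{ and }hy\text{ do not lie in a common component of }G-S\,].$$
The function $\rho$ is symmetric and invariant, and it satisfies the triangle inequality. For each $x$, its average over $y\in O$ is at least $1/2$. For every path $\Pi$ from $x$ to $y$,
$$\rho(x,y)\le\sum_{z\in S}\frac{|\Pi\cap Hz|}{|Hz|}.\tag{1}$$

We use the following observation three times. If a subgroup $K$ preserves a connected subgraph, then a shortest path within that subgraph from a vertex to a $K$-invariant set meets each $K$-orbit at most once. The reason is that the distance to the set is constant on orbits.

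*Step 1: an invariant set with small attachments.* Let $U$ be the union of $O$ and all orbits of size at most $8\kappa n$ that meet $S$. It consists of at most $\kappa+1$ orbits, and $|U|\le9\kappa^2n$. Let $C$ be a component of $G-U$, let $K$ be its stabilizer, and let $m=[H:K]$ be its number of images. We show that $m\ge n/(4\kappa)$.

Fix $y\in C$. By (1), a shortest path to $O$ gives a vertex $o\in O$ with $\rho(y,o)\le\kappa/n\le1/8$. The stabilizer $K_o$ has index at most $n$ in $K$. Each $H$-orbit meets $C$ in at most one $K$-orbit, and hence in at most $n$ orbits of $K_o$.

For $x\in C$, take a shortest path in $C$ from $x$ to $K_oy$. It meets each $H$-orbit at most $n$ times, and those orbits of $S$ that it meets have more than $8\kappa n$ vertices. By (1), $\rho(x,gy)\le1/8$ for some $g\in K_o$. Since $\rho(gy,o)=\rho(y,o)$, we obtain $\rho(x,o)\le1/4$ for all $x\in C$.

A shortest path from an arbitrary vertex $x$ to $C$ meets each $K$-orbit at most once, and hence each $H$-orbit at most $m$ times. Thus $\rho(x,o)\le1/4+\kappa m/n$. Some $x$ has $\rho(x,o)\ge1/2$, so $m\ge n/(4\kappa)$.

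Now contract each image of $C$ to a vertex. For the neighborhood $N(C)$, Fact 2(1) gives $m\,|N(C)|\le k(m+|U|)$. Hence $|N(C)|\le k(1+36\kappa^3)$.

*Step 2: a vertex-transitive graph.* Let $T$ be the simple graph on $U$ obtained from $G[U]$ by making each $N(C)$ a clique. It is connected and invariant. Its treewidth is bounded: in a tree decomposition of $G$, replace each vertex outside $U$ by the neighborhood of its component. So $T$ has at most a bounded multiple of $n$ edges. Every orbit has at least $n$ vertices, so $T$ has bounded degree. Every vertex of $T$ is within distance $\kappa$ of $O$, because $U$ has at most $\kappa+1$ orbits.

Let $\Lambda$ be the graph on $O$ that joins vertices at distance at most $2\kappa+1$ in $T$. It is connected and vertex-transitive. Its treewidth is bounded: in a tree decomposition of $T$, replace each vertex by the vertices of $O$ within distance $2\kappa+1$ of it.

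For large enough $\gamma$, Theorem 3 shows that $\Lambda$ is $(s,t)$-ring-like with bounded $s$ and $t$, and has more than $4t$ blocks. Place the blocks on a circle at unit distances. The group $H$ acts on this circle and is transitive on the blocks, so it induces a nontrivial rotation.

*Step 3: the positions.* Assign a nonempty subset of $O$ to every element of $G$:

- A vertex of $U$ gets the vertices of $O$ within distance $\kappa$ of it in $T$.
- An edge inside $U$ gets the union of the sets of its ends.
- The vertices of a component $C$, and all edges incident with them, get the union of the sets of the vertices in $N(C)$.

Each of these sets is a clique of $\Lambda$. Its blocks therefore lie in a unique shortest arc, of length at most $t$. The midpoint of this arc is the *position* of the element.

The point of an edge is its position. The arc of a vertex outside $U$ is just its position, and the arc of a vertex in $U$ has radius $t$ around its position. This assignment is equivariant. The point of an edge lies in the arcs of its ends, because the set of an edge contains the sets of its ends, with equality for an end outside $U$.

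If a point is interior to the arc of $v$, then $v\in U$, and $v$ is within distance $\kappa$ in $T$ of a vertex whose block is within $2t$ of the point. There are boundedly many such $v$. We choose $\gamma$ above this bound as well. ∎

### A.4 Proof of Lemma 14 (The Decomposition Lemma)

We may assume $k\ge1$. Let $c=3(k+1)+2\gamma$ and $j=c\cdot2^{2^c}$. We show that $\mathcal C_j$ contains every piece of treewidth at most $k$ and arity at most $c$. We use induction on the *weight*, which is the number of edges plus the number of vertices that are not ports.

Repeated and isolated ports can be supplied by a frame with one slot. So let the piece have graph $G$, group $H$, and a set $B$ of distinct ports, none of them isolated. A *bridge* is an edge inside $B$, or a component of $G-B$ together with its incident edges. If there is no bridge, or if the only bridge is an edge inside $B$, then the piece has size at most $j$.

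In each remaining case, we cut $G$ into subgraphs that $H$ permutes, each of smaller weight and with at most $c$ ports. With their stabilizers, they lie in $\mathcal C_j$ by induction. Folding then completes the argument.

**Case 1: there are at least two bridges.** If $H$ is not transitive on the bridges, split them into two nonempty invariant sets, and use a frame with two slots. Otherwise, the bridges, each with all of $B$ as its ports, form at most $c!$ bundles. Each bundle is extended by a parallel power of a bridge. Use a frame with one slot for each bundle.

In the other two cases, $G-B$ is connected and nonempty, and there are no edges inside $B$.

**Case 2: $|B|>3(k+1)$.** We use an edge version of the uncrossing argument of Lokshtanov et al. [15]. Add a new loop, called a *terminal*, at each port. For an edge set $Y$, let $\lambda(Y)$ be the number of vertices that are incident both with an edge in $Y$ and with an edge outside $Y$. The function $\lambda$ is symmetric and submodular.

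For a set $A$ of terminals, an *$A$-cut* is an edge set whose terminals are exactly $A$. By submodularity, the $A$-cuts that minimize $\lambda$ are closed under intersection. Let $D_A$ be the least one. Then $hD_A=D_{hA}$ for all $h\in H$.

Partition the original edges according to their membership in the sets $D_A$. There are at most $2^{2^c}$ classes, and $H$ permutes them.

If $Y$ contains no terminal and $D$ is a minimum $A$-cut, then $Y\cup D$ is an $A$-cut. Hence
$$\lambda(Y\cap D)\le\lambda(Y)+\lambda(D)-\lambda(Y\cup D)\le\lambda(Y).$$
The complement of a minimum cut is again a minimum cut. Starting from $Y=E(G)$, we see that every class has $\lambda$-value at most $|B|$.

By Fact 2(3), some $A$ satisfies
$$\lambda(D_A)\le k+1<\min(|A|,\,|B|-|A|).$$
Since $\lambda(A)=|A|$ and $\lambda(A\cup E(G))=|B|-|A|$, this $D_A$ contains some but not all original edges. So there are at least two classes. We take the classes as parts, with the vertices counted by $\lambda$ as their ports.

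**Case 3: $|B|\le3(k+1)$.** If $G-B$ has a vertex orbit of size at most $\gamma$, make these vertices additional ports. This decreases the weight, and a frame with one slot removes the additional ports again.

Otherwise, apply Lemma 18 to $G-B$. Place each edge between a vertex $v$ and $B$ at the midpoint of the arc of $v$. Let $m\ge2$ be the number of rotations of the circle that $H$ induces.

Call a point *generic* if it is not the point of an edge, an end of an arc, or a fixed point of a reflection. If $H$ induces reflections, cut the circle at one orbit of generic points. Otherwise, cut it at two such orbits. In both cases there are $2m$ sectors. The group $H$ acts on them by parity-preserving rotations and reflections, including a rotation by two sectors.

The part of a sector consists of the edges placed in it, the vertices whose arcs meet it, and $B$. The boundary at a cut point consists of the at most $\gamma$ vertices whose arcs contain that point. It is nonempty, since otherwise the rotated images of this cut point would disconnect $G-B$. The vertices of $B$ are the hubs.

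Gluing the parts along the boundaries and hubs gives back $G$, because each vertex outside $B$ occupies consecutive sectors and lies in the boundaries between them. Each part has at most $c$ ports. No edge or vertex counts toward the weight of two parts, and each part has the same weight as its rotated image. So each part has at most half the weight of $G$. By Section 4.3, the piece is extended by a regular ring of two of these parts. ∎
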